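\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vw}{\vec{\omega}}
\newcommand{\fu}[1]{\langle #1]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title{The Nakayama algebras of Fuchsian type}
\author{Claude}
\date{Autonomous unpublished manuscript}
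\subjclass[2020]{18G80, 16G20, 14J17, 14H60}

\begin{abstract}
Assuming two conjectures, Lenzing, Meltzer and Ruan listed the Nakayama algebras $N_n(r)$ whose derived category is the graded singularity category of a Fuchsian singularity. We prove unconditionally that their list is correct and complete. We then allow Nakayama algebras with arbitrary relations, and show that a Fuchsian singularity is realized by one of them if and only if it has genus zero and weight type $(2,p,q)$. We also settle their conjecture on perpendicular categories: its weak form is true and its strong form is false.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic. Write $N_n(r)$ for the quotient of the path algebra of the linearly oriented quiver $\A_n$ by the paths of length $r$. Although it has only finitely many indecomposable modules, its bounded derived category can be wild. Happel and Seidel \cite{HS} determined when this category is piecewise hereditary; see \cite{FOS} for results on other Nakayama algebras.

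Next in complexity come the graded singularity categories of Fuchsian singularities. Such a singularity is attached to each weighted projective curve of negative Euler characteristic. In genus zero, its singularity category is the derived category of an extended canonical algebra \cite{LP}; for weight type $(a,b,c)$ it is denoted by $\fu{a,b,c}$. An algebra is of \emph{Fuchsian type} if its bounded derived category is equivalent to the graded singularity category of a Fuchsian singularity.

The main theorem of Lenzing, Meltzer and Ruan \cite[Theorem 6.3]{LMR} states that the algebras $N_n(r)$ of Fuchsian type are those of Table \ref{tab}. It is conditional in both directions. The starred entries depend on \cite[Conjecture 5.7]{LMR}, which predicts the types of $N_{14}(4)$, $N_{14}(5)$ and $N_{16}(8)$. The completeness of the table depends on the second of the following two assertions \cite[Conjecture 6.2]{LMR}.
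\begin{itemize}
\item[(F1)] A connected perpendicular subcategory of a Fuchsian singularity category is Fuchsian or piecewise hereditary.
\item[(F2)] If $N_n(r)$ is of Fuchsian type, then $N_{n-1}(r)$ is of Fuchsian type or piecewise hereditary.
\end{itemize}

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
r\backslash n&11&12&13&14&15&16\\ \hline
3& &\fu{2,3,7}&\fu{2,3,8}&\fu{2,3,9}&\fu{2,3,10}& \\
4&\fu{2,4,5}&\fu{2,5,5}&\fu{2,5,6}&\fu{2,5,7}^*& & \\
5&\fu{2,4,5}&\fu{2,5,5}&\fu{2,5,6}&\fu{2,6,6}^*& & \\
6& &\fu{2,3,7}&\fu{2,4,7}&\fu{2,5,7}^*& & \\
7& &\fu{2,3,7}&\fu{2,3,8}& & & \\
8& & &\fu{2,3,8}&\fu{2,3,9}&\fu{2,3,10}&\fu{2,3,11}^*\\ \hline
r\geq9&\multicolumn{6}{c}{\fu{2,3,r}\text{ for }n=r+5,\qquad \fu{2,3,r+1}\text{ for }n=r+6}
\end{array}
\]
\caption{The algebras $N_n(r)$ of Fuchsian type}\label{tab}
\end{table}

In this paper we prove the following.
\begin{itemize}
\item[(A)] \emph{Table \ref{tab} is correct and complete. For $3\leq r\leq n-2$, the Coxeter polynomial of $N_n(r)$ decides whether it is of Fuchsian type} (Theorem \ref{thm:A}).
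\item[(B)] \emph{The singularity category of a Fuchsian singularity is the derived category of some Nakayama algebra, linear or cyclic and with arbitrary relations, if and only if the singularity has genus zero and weight type $(2,p,q)$} (Theorem \ref{thm:B}).
\item[(C)] \emph{Assertion {\rm(F2)} holds, and {\rm(F1)} fails: $D^b(N_{14}(7))$ is the perpendicular category of an exceptional object in $\fu{2,3,10}$} (Theorem \ref{thm:C}).
\end{itemize}
Table \ref{tab} contains only six types $\fu{2,p,q}$ with $p,q\geq4$, whereas (B) realizes all of them, by explicit algebras with five relations. Note that (B) classifies the singularities that occur. We do not list all the inhomogeneous Nakayama algebras that realize a given one.

The starred entries were left open in \cite{LMR} because the singularities involved are not hypersurfaces, which makes the suspension functor hard to compute. We avoid the stable category of vector bundles altogether. We first construct a tilting complex on the weighted projective line of type $(2,p,q)$, modelled on the one for $(2,3,r)$ in \cite[Proposition 3.1]{LMR}. We then encode derived categories by words and compare them by elementary moves. The starting point for this is the equivalence between $N_n(r)$ and the incidence algebra of a Young diagram, due to Ladkani \cite{Lad} for rectangles and to Ueda \cite{Ueda} in general. Completeness follows from a closed formula for the Coxeter polynomial of $N_n(r)$. Such formulas were given in \cite{HM} for rectangles and in \cite{DLR} for $2r\geq n+2$.

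Section 2 fixes notation and collects the results we quote. Section 3 contains the tilting complex. The moves on words are developed in Section 4, where all entries of Table \ref{tab} are verified. Section 5 deals with Coxeter polynomials, and Section 6 completes the proofs of (A), (B) and (C).

Modules are finite dimensional right modules, and $D$ is the $k$-dual. We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$, denote the Euler form by $\langle-,-\rangle$ and the Serre functor by $\bS=\tau[1]$. An exceptional sequence $(E_1,\dots,E_n)$ satisfies $\Hom^*(E_j,E_i)=0$ for $j>i$. References to \cite{LMR} follow the arXiv numbering.

\section{Preliminary}

\subsection{Nakayama algebras}
The quiver of a basic connected Nakayama algebra is an oriented line or an oriented cycle. Accordingly the algebra is called \emph{linear} or \emph{cyclic}. In the linear case we number the indecomposable projectives so that there are nonzero maps $P_1\to P_2\to\dots\to P_n$. Then $P_j$ has composition factors $S_{g(j)},\dots,S_j$, where $g$ is nondecreasing, $g(1)=1$, and $g(j)<j$ for $j\geq2$. The function $g$ determines the algebra. We write $k\A_n$ for the algebra without relations, and $I_j$ for the injective hull of $S_j$.

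For positive integers $\mathbf m=(m_1,\dots,m_n)$ and a linear Nakayama algebra $A$, the \emph{blow-up} $A^{\mathbf m}$ is the following linear Nakayama algebra. Its vertices are the pairs $(v,j)$ with $1\leq j\leq m_v$, ordered lexicographically, and $\Hom(P_{v,j},P_{w,l})\neq0$ if and only if $(v,j)\leq(w,l)$ and $\Hom_A(P_v,P_w)\neq0$.

We quote the following part of the classification in \cite{HS}; see also \cite[Theorem 4.4]{LMR}.

\begin{proposition}\label{prop:HS}
If $r=2$ or $r\geq n-1$, then $N_n(r)$ is of Dynkin type. If $r\geq3$ and $n-r\in\{2,3\}$, it is derived equivalent to the hereditary star $[2,3,n-3]$. The algebras $N_{r+4}(r)$ for $r\geq4$, $N_{11}(3)$, $N_{11}(6)$ and $N_{10}(4)$ are derived equivalent to canonical algebras. The algebra $N_{10}(5)$ is piecewise hereditary, and $N_{14}(7)$ is not.
\end{proposition}

We recognize Nakayama algebras by the next lemma.

\begin{lemma}\label{lem:rep}
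Let $R_1\to\dots\to R_m$ be morphisms with nonzero composite in a triangulated category with Serre functor. Assume that $\Hom^*(R_i,R_j)$ is one-dimensional for $i\leq j$ and zero for $i>j$. Put $R_{i+jm}=\bS^jR_i$, and say that this object lies in row $j$. Let $J\subset\Z$ be a finite set such that $\Hom^*(R_x,R_y)=0$ whenever $x,y\in J$ and the row of $R_y$ minus the row of $R_x$ is not $0$ or $1$.

Then $\bigoplus_{x\in J}R_x$ is extension-free, and its endomorphism algebra is the Nakayama algebra in which $\Hom(R_x,R_y)\neq0$ exactly for $0\leq y-x\leq m$.
\end{lemma}

\begin{proof}
Serre duality gives functorial isomorphisms $\Hom^*(R_i,\bS R_j)\cong D\Hom^*(R_j,R_i)$. Hence all morphisms have degree zero, and the $R_x$ form a full subcategory of the repetitive category of $k\A_m$. The latter is the infinite oriented line modulo the paths of length $m+1$.
\end{proof}

\subsection{Fuchsian singularities}\label{sec:fuchs}
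Let $\X$ be a weighted projective curve of negative Euler characteristic. The associated Fuchsian singularity is $\bigoplus_{n\geq0}\Hom(\co,\tau^n\co)$. Its graded singularity category has a semiorthogonal decomposition into $D^b(\coh\X)$ and one exceptional object \cite{Orlov,Len}. In positive genus its Grothendieck group therefore contains the nonzero divisible group $\mathrm{Pic}^0$ of the underlying curve. So only genus zero can occur for a finite dimensional algebra.

In genus zero $\X$ has $\ell\geq3$ weights $p_1,\dots,p_\ell\geq2$. The singularity category is then equivalent to $D^b(C[P])$, where $C$ is the canonical algebra of $\X$ and $C[P]$ is its one-point extension by an indecomposable projective module \cite{LP}. We call $C[P]$ a \emph{Fuchsian extended canonical algebra}. One-point extensions by modules that correspond under a derived equivalence are derived equivalent \cite{BL}. Hence $A[M]$ has the Fuchsian type of $\X$ whenever an equivalence $D^b(A)\simeq D^b(\coh\X)$ sends $M$ to a line bundle. This is how the following result is obtained.

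\begin{proposition}[{\cite[Corollary 3.3(3)]{LMR}}]\label{prop:LMR}
For $q\geq7$ the algebra $N_{q+5}(q)$ has type $\fu{2,3,q}$.
\end{proposition}

An algebra of Dynkin type is never of Fuchsian type. Indeed, its Euler quadratic form is positive definite, while an ordinary simple sheaf has a nonzero isotropic class.

We use the notation of \cite{GL} for weighted projective lines. Thus $p_i\vx_i=\vc$, the functor $\tau$ is the twist by $\vw=(\ell-2)\vc-\sum\vx_i$, and the line bundles $\co(\vx)$ with $0\leq\vx\leq\vc$ generate $D^b(\coh\X)$. If $\vy=\sum l_i\vx_i+l\vc$ is in normal form, that is $0\leq l_i<p_i$, then $\langle\co,\co(\vy)\rangle=l+1$. Moreover $\Hom^*(\co,\co(\vy))=0$ if $l=-1$.

\subsection{Coxeter polynomials}
For a triangular algebra $A$ with Cartan matrix $C_A$, the Coxeter polynomial $\chi_A=\det(C_A^{\rm tr}+\lambda C_A)$ is a derived invariant. For an exceptional module $M$, Happel's formula \cite[Theorem 3.2]{Hap} is the identity of power series
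\begin{equation}\label{eq:happel}
\chi_{A[M]}=\chi_A\cdot\Big(1-\sum_{j\geq1}\langle\tau^jM,M\rangle\lambda^{j+1}\Big).
\end{equation}
A canonical algebra has Coxeter polynomial $(1-\lambda)^{2-\ell}\prod_i(1-\lambda^{p_i})$. Since $-\langle\tau^j\co,\co\rangle=\langle\co,\tau^{j+1}\co\rangle$, we recover the formula of \cite{LP}:
\begin{equation}\label{eq:ext}
\chi_{C[P]}=(1-\lambda)^{2-\ell}\prod_{i=1}^\ell(1-\lambda^{p_i})\cdot\Big(1+\sum_{m\geq2}d_m\lambda^m\Big),\qquad
d_m=1+m(\ell-2)-\sum_{i=1}^\ell\Big\lceil\frac m{p_i}\Big\rceil .
\end{equation}

\subsection{Words}\label{sec:words}
Let $B$ be a finite dimensional algebra of finite global dimension. A \emph{word} over $B$ is a sequence $w=E_1E_2\cdots E_n$ of exceptional objects of $D^b(B)$, repetitions being allowed. Represent the letters by bounded complexes of projectives. The \emph{directed dg category} of $w$ (compare \cite{Sei}) has objects $1,\dots,n$. Its morphism complex from $a$ to $b$ is $\Hom^\bullet_B(E_a,E_b)$ for $a<b$, is $k\cdot\mathrm{id}$ for $a=b$, and is zero for $a>b$. Let $\Tt(w)$ be its perfect derived category. If all morphism complexes have cohomology in degree zero only, then $\Tt(w)$ is the derived category of the cohomology algebra.

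Let $1\leq c_1\leq\dots\leq c_n\leq N$ be such that the letters $E_a$ with a common value of $c_a$ form an exceptional sequence. The directed dg category then embeds quasi-isomorphically in the full dg category on the objects $E_a\otimes P_{c_a}$ of $D^b(B\otimes k\A_N)$. Hence
\begin{equation}\label{eq:embed}
\Tt(w)\simeq\operatorname{thick}(E_1\otimes P_{c_1},\dots,E_n\otimes P_{c_n})\subset D^b(B\otimes k\A_N).
\end{equation}
In particular $\Tt(w)$ does not change if we shift a letter, or if we apply a standard derived equivalence to all letters.

\section{A tilting complex for the weight type $(2,p,q)$}

In this section we realize the types $\fu{2,p,q}$ with $p,q\geq4$ by Nakayama algebras. Put
\[
B(p,q)=N_9(4)^{(p-3,\,1,\,q-3,\,1,\dots,1)},\qquad A(p,q)=N_9(4)^{(p-3,\,2,\,q-3,\,1,\dots,1)}.
\]
Explicitly, let $e=p+q$. Then $A(p,q)$ has $e+2$ vertices, and its five minimal zero relations join the pairs of vertices
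\[
(p-3,\,e-2),\quad(p-1,\,e-1),\quad(e-4,\,e),\quad(e-3,\,e+1),\quad(e-2,\,e+2).
\]

Let $\X$ have weight type $(p_1,p_2,p_3)=(2,p,q)$, and set $V_j=\co(j\vx_2)/\co$. Consider the chain
\begin{equation}\label{eq:chain}
V_1[-1]\to\dots\to V_{p-3}[-1]\to\co\to\co(\vx_3)\to\dots\to\co((q-3)\vx_3).
\end{equation}
Let $R$ be the direct sum of its terms, and let $U=V_1[-1]\oplus\co\oplus\co(\vx_3)$.

\begin{proposition}\label{prop:tilt}
For $p,q\geq4$, the object $T=R\oplus\bS U\oplus\bS^2U$ is a tilting complex in $D^b(\coh\X)$ with endomorphism algebra $B(p,q)$.
\end{proposition}

\begin{proof}
Let $Z_l=\co(l\vx_2)/\co((l-1)\vx_2)$ for $l\in\Z/p$, so that $\tau Z_l=Z_{l-1}$. The sheaf $V_j$ is uniserial, with factors $Z_1,\dots,Z_j$ from socle to top. If $V$ is a finite length sheaf at the same point, then $\Hom^*(\co(\vy),V)$ lies in degree zero. Its dimension is the multiplicity of $Z_{l_2}$ in $V$, where $l_2$ is the coefficient of $\vx_2$ in the normal form of $\vy$.

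Together with Serre duality, this shows that $\Hom^*$ from a term of \eqref{eq:chain} to itself or to a later term is one-dimensional, and that it vanishes in the other direction. The composite of \eqref{eq:chain} is nonzero, because $\tau V_1\to\tau V_{p-3}$ is injective and $x_3$ is invertible at the support of $V_1$. So \eqref{eq:chain} is a chain as in Lemma \ref{lem:rep}, with $m=p+q-5$.

We claim that $\Hom^*(\tau^iU,R)=0$ for $i=1,2$. Let $\varepsilon\in\{0,1\}$, $0\leq a\leq q-3$ and $1\leq j\leq p-3$. There are four cases.
\begin{itemize}
\item[-] The normal form of $(a-\varepsilon)\vx_3-i\vw$ is $(2-i)\vx_1+i\vx_2+(a-\varepsilon+i)\vx_3-\vc$. Hence $\Hom^*(\tau^i\co(\varepsilon\vx_3),\co(a\vx_3))=0$.
\item[-] $\Hom^*(\tau^i\co(\varepsilon\vx_3),V_j)=0$, since $Z_{-i}$ is not a factor of $V_j$.
\item[-] $\Hom^*(\tau^iV_1,\co(a\vx_3))$ is dual to $\Hom(\co(a\vx_3),Z_{-i})=0$.
\item[-] $\Hom(\tau^iV_1,V_j)=0$, since $Z_{1-i}$ is not the socle of $V_j$. Also $\Ext^1(\tau^iV_1,V_j)=D\Hom(V_j,Z_{-i})=0$.
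\end{itemize}
This proves the claim. As $U$ is a summand of $R$, it gives $\Hom^*(\bS^2U,\bS U)=0$. By Serre duality it also gives $\Hom^*(R,\bS^2U)=D\Hom^*(\bS U,R)=0$. Thus Lemma \ref{lem:rep} applies, and $T$ is extension-free.

The summands of $U$ have positions $1$, $p-2$ and $p-1$ in \eqref{eq:chain}. Divide the chain into the three blocks starting at these positions. They have sizes $p-3$, $1$ and $q-3$, and the description in Lemma \ref{lem:rep} becomes that of $B(p,q)$.

It remains to show that $T$ generates. The thick subcategory generated by $T$ contains $Z_{-1},Z_0,\dots,Z_{p-3}$, and likewise the simple sheaves $\co(l\vx_3)/\co((l-1)\vx_3)$ for $-1\leq l\leq q-3$. It also contains $\co$, $\tau\co=\co(\vx_1-\vx_2-\vx_3)$ and $\tau^2\co=\co(\vc-2\vx_2-2\vx_3)$. Hence it contains $\co(\vy+a\vx_2+b\vx_3)$ for all $\vy\in\{0,\vx_1,\vc\}$, $-2\leq a\leq p-3$ and $-2\leq b\leq q-3$. Among these are the generators $\co(\vx-2\vx_2-2\vx_3)$, $0\leq\vx\leq\vc$.
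\end{proof}

\begin{lemma}\label{lem:blow}
For a linear Nakayama algebra $A$ we have
\[
D^b(A^{\mathbf m})\simeq\Tt(P_1\cdots P_n\,S_1^{m_1-1}\cdots S_n^{m_n-1}),
\]
where exponents denote repetition of a letter. In particular, doubling a single vertex $v$ gives an algebra derived equivalent to $A[S_v]$.
\end{lemma}

\begin{proof}
Over $A^{\mathbf m}$ put $Q_v=P_{v,m_v}$, and $M_{v,j}=Q_v/P_{v,j}$ for $j<m_v$. These modules generate the derived category, and $\bigoplus Q_v$ has endomorphism algebra $A$.

The factors of $M_{v,j}$ are indexed by $(v,j+1),\dots,(v,m_v)$. So $\Hom^*(Q_w,M_{v,j})$ is $k$ for $w=v$ and zero otherwise. The resolution $0\to P_{v,j}\to Q_v\to M_{v,j}\to0$ gives $\Hom^*(M_{v,j},Q_w)=0$. It also shows that $\Hom^*(M_{v,j},M_{w,l})$ is spanned by the canonical surjection if $v=w$ and $j\leq l$, and is zero otherwise.

We have thus found a tilting module. Since $\Ext^*_A(S_v,S_w)=0$ for $v<w$, its endomorphism algebra is the cohomology of the directed dg category of the given word.
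\end{proof}

\begin{corollary}\label{cor:Apq}
If $p,q\geq4$ and $\frac1p+\frac1q<\frac12$, then $A(p,q)$ has type $\fu{2,p,q}$.
\end{corollary}

\begin{proof}
The algebra $A(p,q)$ arises from $B(p,q)$ by doubling the vertex $p-2$, so it is derived equivalent to $B(p,q)[S_{p-2}]$. The module $S_{p-2}$ is the cone of $P_{p-3}\to P_{p-2}$. Under Proposition \ref{prop:tilt} it corresponds to the cone of the nonzero map $V_{p-3}[-1]\to\co$, which is the line bundle $\co((p-3)\vx_2)$. Now apply Section \ref{sec:fuchs}.
\end{proof}

\section{Derived equivalences from words}

In this section we verify the entries of Table \ref{tab}. For words $w,w'$, possibly over different algebras, we write $w\sim w'$ if $\Tt(w)\simeq\Tt(w')$. We extend this notation to algebras and triangulated categories in the obvious way.

\subsection{Two moves}
The second move below is a variant of the reflections of \cite{HW}.

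\begin{lemma}\label{lem:moves}
The category $\Tt(w)$ is invariant, up to equivalence, under the following operations.
\begin{enumerate}
\item Replace consecutive letters that form an exceptional sequence by another exceptional sequence generating the same thick subcategory.
\item Replace $E_1E_2\cdots E_n$ by $E_2\cdots E_n(\bS E_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $c_a$ constant on the letters in question in \eqref{eq:embed}. The thick subcategory then does not change.

For (2), realize $\mathcal W=\Tt(E_1\cdots E_n(\bS E_1))$ by \eqref{eq:embed}, with $c_a=a$ and $N=n+1$. Its full exceptional sequence starts with $E=E_1\otimes P_1$ and ends with $E'=\bS E_1\otimes P_{n+1}$. Since $P_{n+1}=\bS P_1$, we have $E'=\bS E$ in the ambient category. The category $\mathcal W$ has a Serre functor $\bS_{\mathcal W}$ by \cite{BK}, and $\bS_{\mathcal W}E\cong E'$ because $E'$ lies in $\mathcal W$. Inside $\mathcal W$ we now have
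\[
\Tt(E_1\cdots E_n)=(\bS_{\mathcal W}E)^\perp,\qquad
\Tt(E_2\cdots E_n(\bS E_1))={}^\perp E=(\bS_{\mathcal W}^{-1}E)^\perp .
\]
So $\bS_{\mathcal W}^2$ is an equivalence from the second category to the first.
\end{proof}

We write $w\equiv w'$ if two words are related by moves (1) and shifts of letters. Such a relation may be applied inside any longer word. Let $\delta$ stand for any full exceptional sequence of $D^b(B)$.

Suppose that $(E,F_2,\dots,F_d)$ is a full exceptional sequence. Then so is $(F_2,\dots,F_d,\bS^{-1}E)$, and therefore $E\delta\equiv\delta(\bS^{-1}E)$. Moving $E$ to the front and using (2), we get for every word $v$
\begin{equation}\label{eq:rot}
\delta^mE\,v\sim\delta^m\,v\,(\bS^{m+1}E).
\end{equation}

Now take $B=k\A_t$ with $t\geq2$. Write $\delta=\delta_t$ and $X_i=\bS^iP_1$. We have $X_1=P_t$. Up to shift, $X_i$ depends only on $i$ modulo $t+1$, and $X_{1-j}=S_j$ for $1\leq j\leq t$. Moreover $\Hom^*(X_i,X_j)\neq0$ exactly when $j-i\equiv0$ or $1$ modulo $t+1$. This gives the relations
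\begin{equation}\label{eq:rel}
\begin{gathered}
\delta_t\equiv X_iX_{i+1}\cdots X_{i+t-1},\qquad X_i\delta_t\equiv\delta_tX_{i-1},\qquad P_1\cdots P_u\equiv X_{1-u}\cdots X_{-1}X_0,\\
X_0X_1X_0\equiv X_1X_0X_1,\qquad X_iX_j\equiv X_jX_i\ \text{ if }i-j\not\equiv\pm1\pmod{t+1}.
\end{gathered}
\end{equation}
For the fourth relation, let $Z$ be the cone of the nonzero map from $X_0$ to $X_1$. Then $X_0X_1\equiv X_1Z\equiv ZX_0$, so $X_0X_1X_0\equiv X_1ZX_0\equiv X_1X_0X_1$. Relations of this kind are familiar from the dual braid monoid \cite{BKL}.

Applying a power of $\bS$ to a whole word, we may also add a constant to all indices. We call this \emph{translation}.

\subsection{Changing the base algebra}
Let $s,t\geq2$ and $B=k\A_t\otimes k\A_s$. Let $Y_j=\bS^jP_1$ in $D^b(k\A_s)$. The word $\delta_t^sX_{i_1}\cdots X_{i_l}$ has the same directed dg category as the word $\delta(X_{i_1}\otimes P_s)\cdots(X_{i_l}\otimes P_s)$ over $B$, if we use projectives for each $\delta$. Applying $1\otimes\bS^{-1}$, we obtain
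\begin{equation}\label{eq:base}
\delta_t^sX_{i_1}\cdots X_{i_l}\sim\delta\,(X_{i_1}\otimes Y_0)\cdots(X_{i_l}\otimes Y_0).
\end{equation}
The same holds with the two factors of $B$ interchanged.

\begin{lemma}\label{lem:swap}
For $s,t\geq2$ we have $\delta_t^sX_0\sim\delta_s^tX_0$ and $\delta_t^sX_0X_2\sim\delta_s^tX_0X_2$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:base}. For the second, use \eqref{eq:rot} over $B$ with $m=1$, and then apply $\bS^{-2}\otimes1$:
\[
\delta(X_0\otimes Y_0)(X_2\otimes Y_0)\sim\delta(X_2\otimes Y_0)(X_2\otimes Y_2)\sim\delta(X_0\otimes Y_0)(X_0\otimes Y_2).\qedhere
\]
\end{proof}

For a partition $\mu$, let $L(\mu)$ be the incidence algebra of its Young diagram with the product order. It does not change when $\mu$ is transposed. For $t\geq\mu_1$, it is the cohomology algebra of the word $\prod_i(P_1\cdots P_{\mu_i})$ over $k\A_t$. The next result is due to Ueda \cite[Theorem 1.1]{Ueda}. We include a proof because we need the explicit equivalence.

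\begin{proposition}\label{prop:young}
Let $t\geq2$, $s\geq1$ and $0\leq u\leq t$. Then
\[
N_{st+u}(t+1)\sim L(t^s,u)\sim\delta_t^sX_0X_1\cdots X_{u-1}.
\]
\end{proposition}

\begin{proof}
In $D^b(k\A_t\otimes k\A_{s+1})$ put $R_i=P_i\otimes Y_0$ for $1\leq i\leq t$. Row $j$ consists of the objects $\bS^jP_i\otimes Y_j$. For $0\leq j,j'\leq s$ we have $\Hom^*(Y_j,Y_{j'})=0$ unless $j'-j\in\{0,1\}$. By Lemma \ref{lem:rep}, the sum of $R_1,\dots,R_{st+u}$ is extension-free with endomorphism algebra $N_{st+u}(t+1)$.

Apply $\bS^{-s}\otimes\bS^{1-s}$. The first $s$ rows then generate the same subcategory as the objects $P_i\otimes P_j$ with $j\leq s$. The last row becomes $P_1\otimes P_{s+1},\dots,P_u\otimes P_{s+1}$. By \eqref{eq:embed}, these objects generate $\Tt(\delta_t^sP_1\cdots P_u)=D^b(L(t^s,u))$. The second equivalence follows from \eqref{eq:rel} and translation.
\end{proof}

\begin{proposition}\label{prop:normal}
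The Fuchsian categories of type $\fu{2,p,q}$ are given by the following words:
\begin{align}
\fu{2,p,q}&\sim\delta_3^3X_1X_0^{q-4}X_2^{p-4}&&(p,q\geq4,\ \tfrac1p+\tfrac1q<\tfrac12),\label{eq:n1}\\
\fu{2,3,q}&\sim\delta_2^6X_0^{q-7}&&(q\geq7),\label{eq:n2}\\
\fu{2,3,q}&\sim\delta_2^7X_0^{q-9}&&(q\geq9).\label{eq:n3}
\end{align}
\end{proposition}

\begin{proof}
Take $t=u=3$ and $s=2$ in the preceding proof. Then $R_1\oplus\dots\oplus R_9$ is a tilting complex over $k\A_3\otimes k\A_3$ with endomorphism algebra $N_9(4)$. The simple $N_9(4)$-modules $S_1=P_1$, $S_2=P_2/P_1$ and $S_3=P_3/P_2$ correspond, up to shift, to $X_0\otimes Y_0$, $X_{-1}\otimes Y_0$ and $X_{-2}\otimes Y_0$. Lemma \ref{lem:blow} and \eqref{eq:base} give
\[
A(p,q)\sim\delta_3^3X_0^{p-4}X_{-1}X_{-2}^{q-4}\sim\delta_3^3X_2^{p-4}X_1X_0^{q-4}.
\]
By \eqref{eq:rot}, the letters following $\delta_3^3$ may be permuted cyclically. So \eqref{eq:n1} follows from Corollary \ref{cor:Apq}.

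Next, $N_{q+5}(q)\sim L(q-1,6)\cong L(2^6,1^{q-7})$, so \eqref{eq:n2} follows from Proposition \ref{prop:LMR}. Finally, for $a\geq2$, \eqref{eq:rot} and \eqref{eq:rel} give
\[
\delta_2^6X_0^a\sim\delta_2^6X_0^{a-1}X_1\equiv\delta_2^6X_0^{a-2}\delta_2\equiv\delta_2^7X_{-1}^{a-2}\sim\delta_2^7X_0^{a-2}.
\]
This yields \eqref{eq:n3}.
\end{proof}

\subsection{The entries of the table}

\begin{theorem}\label{thm:exist}
Each algebra in Table \ref{tab} has the stated type. In particular $N_{14}(4)$, $N_{14}(5)$ and $N_{16}(8)$ have types $\fu{2,5,7}$, $\fu{2,6,6}$ and $\fu{2,3,11}$ respectively.
\end{theorem}

\begin{proof}
We use Proposition \ref{prop:young} throughout.

\emph{Step 1: the types with $p\geq4$.} We write each algebra as $\delta_3^3v$ and bring $v$ into the form \eqref{eq:n1}. In this step $\approx$ denotes equality of words over $k\A_3$ up to \eqref{eq:rel}, translation and cyclic permutation. For $N_{11}(4)$, $N_{12}(4)$ and $N_{13}(4)$, the word $v$ is respectively
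\[
X_0X_1\approx X_1X_0,\qquad X_0X_1X_2\approx X_1X_0X_2,\qquad X_0X_1X_2X_0\approx X_1X_0^2X_2 .
\]
For $N_{14}(4)$ it is
\[
X_0X_1X_2X_0X_1\equiv X_0X_1X_0X_2X_1\approx X_1X_0X_1X_0X_2\equiv X_0X_1X_0^2X_2\approx X_1X_0^3X_2 .
\]
This proves the row $r=4$.

Transposing the partitions $(4,4,3)$, $(4,4,4)$ and $(5,5,4)$ gives $N_{11}(5)\sim N_{11}(4)$, $N_{12}(5)\sim N_{12}(4)$ and $N_{14}(6)\sim N_{14}(4)$. Lemma \ref{lem:swap} gives $N_{13}(5)\sim N_{13}(4)$. Next, $N_{13}(6)\sim L(5,5,3)\cong L(3,3,3,2,2)$, which corresponds to
\[
v=(X_{-1}X_0)^2\approx X_0X_1X_0X_1\equiv X_0^2X_1X_0\approx X_1X_0^3 .
\]

For $N_{14}(5)$ we first work over $k\A_4$, where indices are read modulo $5$. Using \eqref{eq:rot}, translation, \eqref{eq:rel} and Lemma \ref{lem:swap}, we find
\[
\delta_4^3X_0X_1\sim\delta_4^3X_1X_4\sim\delta_4^3X_0X_3\equiv\delta_4^3X_3X_0\sim\delta_4^3X_0X_2\sim\delta_3^4X_0X_2 .
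\]
So here $v=X_0X_1X_2X_0X_2\approx X_1X_0^2X_2^2$, and the type is $\fu{2,6,6}$.

\emph{Step 2: the types with $p=3$.} The row $r=3$ consists of the words $\delta_2^6$, $\delta_2^6X_0$, $\delta_2^7$ and $\delta_2^7X_0$, to which \eqref{eq:n2} and \eqref{eq:n3} apply. The algebras $N_{r+5}(r)$ are covered by Proposition \ref{prop:LMR}. For $r\geq8$ we have $N_{r+6}(r)\sim L(r-1,7)\sim\delta_2^7X_0^{r-8}$. Lemma \ref{lem:swap} gives $N_{13}(7)\sim\delta_2^6X_0$ and $N_{15}(8)\sim\delta_2^7X_0$.

Only $N_{12}(6)$ and $N_{16}(8)$ remain. For $t\geq3$, \eqref{eq:rot} and Lemma \ref{lem:swap} give
\begin{equation}\label{eq:2t2}
N_{2t+2}(t+1)\sim\delta_t^2X_0X_1\sim\delta_t^2X_1X_3\sim\delta_t^2X_0X_2\sim\delta_2^tX_0X_2 .
\end{equation}
We apply \eqref{eq:rot} once more, now with indices modulo $3$. For $t=5$ it gives $\delta_2^5X_0X_2\sim\delta_2^5X_2X_0\equiv\delta_2^6$, so $N_{12}(6)$ has type $\fu{2,3,7}$. For $t=7$ it gives $\delta_2^7X_0X_0\sim\delta_2^7X_0X_2$, so $N_{16}(8)$ has type $\fu{2,3,11}$ by \eqref{eq:n3}.
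\end{proof}

\section{Coxeter polynomials of Nakayama algebras}

In this section we obtain the obstructions needed for the classification. The first applies to every linear Nakayama algebra. The corresponding coefficient for hereditary tree algebras was computed in \cite{Hap}.

\begin{proposition}\label{prop:a2}
Let $A$ be a linear Nakayama algebra with a minimal relation of length at least three. Then $\chi_A\equiv1+\lambda+a_2\lambda^2\pmod{\lambda^3}$ with $a_2\leq0$.
\end{proposition}

\begin{proof}
Let $A_j$ be the algebra on the first $j$ vertices, so that $\chi_{A_2}=1+\lambda+\lambda^2$. Let $j\geq2$ and $a=g(j+1)$. Then $A_{j+1}=A_j[I_a]$, where the injective $A_j$-module $I_a=\bS P_a$ has factors $S_a,\dots,S_j$. By \eqref{eq:happel}, passing from $A_j$ to $A_{j+1}$ preserves the coefficient of $\lambda$, and increases that of $\lambda^2$ by
\[
\langle\bS I_a,I_a\rangle=\langle I_a,P_a\rangle=\varphi(j)-\varphi(a-1),\qquad\text{where }\varphi(b)=\sum_{i\leq b}\langle S_i,P_a\rangle .
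\]
Now $\varphi(b)-\varphi(g(b)-1)=\langle P_b,P_a\rangle$, which is $1$ for $g(a)\leq b\leq a$ and $0$ otherwise. By induction on $b$ we obtain
\[
\varphi(b)=0\ \ (b<g(a)),\qquad\varphi(b)=1\ \ (g(a)\leq b\leq a),\qquad\varphi(b)=\varphi(g(b)-1)\ \ (b>a).
\]
In particular $\varphi$ takes only the values $0$ and $1$. If $a\geq2$, then $\varphi(a-1)=1$, so the increment is at most zero. If $a=1$, then $g(j)=1$ and $\varphi(j)=\varphi(0)=0$, so the increment is zero.

It remains to find one negative increment. Minimal relations correspond to the indices $j$ with $g(j)<g(j+1)$, and the length of such a relation is $j+2-g(j+1)$. So we may choose $j$ minimal with $g(j)<g(j+1)<j$. Put $a=g(j+1)\geq2$.

Suppose that $g(i)<g(i+1)$ for some $a\leq i<j$. By minimality $g(i+1)\geq i\geq a>g(j)$, which is impossible as $g$ is nondecreasing. Hence $g(j)=g(a)$. Then $\varphi(j)=\varphi(g(a)-1)=0$, and the increment is $-1$.
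\end{proof}

\begin{corollary}\label{cor:weights}
Let $A$ be as in Proposition \ref{prop:a2}. If $\chi_A$ is the Coxeter polynomial of a Fuchsian extended canonical algebra, then that algebra has weight type $(2,p,q)$.
\end{corollary}

\begin{proof}
The coefficient of $\lambda$ in \eqref{eq:ext} is $\ell-2$, so $\ell=3$. Then $d_2=0$, and the coefficient of $\lambda^2$ is $1-\#\{i\mid p_i=2\}$.
\end{proof}

We now compute the Coxeter polynomial $\chi_{(n,r)}$ of $N_n(r)$. Let $r\geq3$ and write
\[
t=r-1,\qquad n=(\kappa-1)t+u\quad\text{with }0\leq u<t .
\]
Define a weighted quiver $\Gamma$ on the vertex set $\Z/r$ as follows. For a vertex $v$, let $\rho\in\{0,\dots,t\}$ be the residue of $v+\kappa$.
\begin{itemize}
\item[-] If $\rho>u$, draw an arrow $v\to v+\kappa$ of weight $\kappa$.
\item[-] If $\rho<u$, draw an arrow $v\to v+\kappa+1$ of weight $\kappa+1$.
\item[-] If $\rho=u$, no arrow starts at $v$.
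\end{itemize}
Each nonzero vertex is the target of exactly one arrow, and $0$ is the target of none. So $\Gamma$ is the disjoint union of a path starting at $0$ and some oriented cycles. Let $0=w_0<w_1<\cdots$ be the total weights of the initial segments of the path, and let $\gamma_1,\gamma_2,\dots$ be the total weights of the cycles. The $w_i$ are pairwise incongruent modulo $r$, and each $\gamma_j$ is divisible by $r$.

\begin{proposition}\label{prop:cox}
With $z=-\lambda$ we have
\[
\chi_{(n,r)}=\frac{1-z}{1-z^r}\cdot\sum_iz^{w_i}\cdot\prod_j(1-z^{\gamma_j}).
\]
\end{proposition}

\begin{proof}
The polynomial $\chi_{(n,r)}$ is a banded Toeplitz determinant, and we use the classical reduction to a boundary value problem (compare \cite{Wid}). Let $V$ be the $2t$-dimensional $\mathbb Q(z)$-space of sequences $(x_j)_{j\in\Z}$ that satisfy, for all $i$,
\begin{equation}\label{eq:rec}
\sum_{j=i-t}^ix_j-z\sum_{j=i}^{i+t}x_j=0 .
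\end{equation}
Let $\beta_n\colon V\to\mathbb Q(z)^{2t}$ be evaluation at the indices in $[0,t)$ and $[n+t,n+2t)$.

Consider the square system in $x_0,\dots,x_{n+2t-1}$ formed by these $2t$ evaluations and by \eqref{eq:rec} for $t\leq i<n+t$. Expanding along the evaluations shows that its determinant is $\pm\chi_{(n,r)}$. On the other hand, we can use \eqref{eq:rec} to eliminate $x_{2t},\dots,x_{n+2t-1}$. So the determinant is also $\pm z^n\det\beta_n$, where $V$ has the coordinates $x_0,\dots,x_{2t-1}$. In these coordinates $\beta_0$ is the identity. Hence, in any basis of $V$,
\[
\chi_{(n,r)}=\pm z^n\det\beta_n/\det\beta_0 .
\]

We have $V=V'\oplus V''$. Here $V'$ consists of the $r$-periodic sequences $(a_j)$ with $a_0+\dots+a_t=0$, and $V''$ of the sequences with $x_j=zx_{j+t}$. Evaluation on $[0,t)$ is bijective on $V''$. Eliminating $V''$, we see that $\det\beta_n$ is, up to sign and a power of $z$, the determinant of the system
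\[
a_0+\dots+a_t=0,\qquad a_{j\bmod t}=z^{\lfloor j/t\rfloor}a_{j\bmod r}\quad(n+t\leq j<n+2t).
\]
As $t\equiv-1\pmod r$, the last $t$ equations read $a_i=z^\kappa a_{i-\kappa}$ for $u\leq i<t$, and $a_i=z^{\kappa+1}a_{i-\kappa-1}$ for $0\leq i<u$. After adding $1$ to all indices, they are the equations $a_{v'}=z^wa_v$, one for each arrow $v\to v'$ of weight $w$ in $\Gamma$.

The system is block triangular. A cycle contributes $1-z^{\gamma_j}$. The path, together with the equation $\sum a_v=0$, contributes $\sum_iz^{w_i}$. For $n=0$ the quiver is the path $0\to1\to\dots\to t$ with all weights one, and we get $(1-z^r)/(1-z)$. This proves the formula up to sign and a power of $z$. Both sides equal $1$ at $z=0$, so it holds exactly.
\end{proof}

\section{Classification of Fuchsian Nakayama categories}

In this section we prove the three results announced in the introduction.

\begin{theorem}\label{thm:A}
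For $r\geq2$, the algebra $N_n(r)$ is of Fuchsian type if and only if $(n,r)$ occurs in Table \ref{tab}, and then it has the type given there. For $3\leq r\leq n-2$, this happens if and only if $\chi_{(n,r)}$ is the Coxeter polynomial of a Fuchsian extended canonical algebra.
\end{theorem}

\begin{proof}
The algebras in the table have the stated types by Theorem \ref{thm:exist}. If $r=2$ or $r\geq n-1$, then $N_n(r)$ is of Dynkin type, hence not of Fuchsian type. So let $3\leq r\leq n-2$, and suppose that $\chi_{(n,r)}$ is the Coxeter polynomial of a Fuchsian extended canonical algebra. We must show that $(n,r)$ occurs in the table.

By Corollary \ref{cor:weights} the weight type is $(2,p,q)$, with $3\leq p\leq q$ and $\frac1p+\frac1q<\frac12$. Comparing degrees gives $n=p+q+2\geq11$. Put $z=-\lambda$ and $h=\chi_{(n,r)}/(1+\lambda)$. By \eqref{eq:ext},
\[
h=(1-\lambda^p)(1-\lambda^q)\Big(1+\sum_{m\geq2}d_m\lambda^m\Big),\qquad d_m=1+\Big\lfloor\frac m2\Big\rfloor-\Big\lceil\frac mp\Big\rceil-\Big\lceil\frac mq\Big\rceil .
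\]
Expanding, we find that the following congruences hold modulo the ideal generated by $z^q$ and the indicated power of $z$:
\begin{equation}\label{eq:exp}
h\equiv\begin{cases}
1+z^3+z^6+z^8\pmod{z^{10}}&\text{if }p=3,\\
1+z^6-z^7+z^8\pmod{z^9}&\text{if }p=4,\\
1+z^4+z^6-z^7\pmod{z^8}&\text{if }p=5,\\
1+z^4-z^5\pmod{z^6}&\text{if }p\geq6.
\end{cases}
\end{equation}
Also $d_m=(\frac12-\frac1p-\frac1q)m+O(1)$. So the value of $\chi_{(n,r)}$ at $\lambda=1$ is $pq-2p-2q>0$.

\emph{Case 1: $n\leq14$.} The pairs outside the table are those with $n-r\in\{2,3,4\}$, together with $(11,3)$, $(11,6)$ and $(14,7)$. By Proposition \ref{prop:HS}, all but the last are derived equivalent to the star $[2,3,n-3]$ or to a canonical algebra. The value of the Coxeter polynomial at $\lambda=1$ is then $9-n$ or $0$, and is not positive.

For $(14,7)$, Proposition \ref{prop:cox} gives $h=(1+z^3+z^6)(1-z^7)$. The term $z^3$ forces $(p,q)=(3,9)$, and then the term $-z^7$ contradicts \eqref{eq:exp}.

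From now on let $n\geq15$. Then $q$ is at least the exponent indicated in \eqref{eq:exp}, so these congruences hold as written. By Proposition \ref{prop:cox},
\[
h=Q(z^r)\sum_iz^{w_i}
\]
for a power series $Q$ with $Q(0)=1$. The $w_i$ are pairwise incongruent modulo $r$, so no cancellation occurs in this product. Hence:
\begin{itemize}
\item[(i)] each $z^{w_i}$ occurs in $h$, and each exponent that occurs has the form $w_i+jr$ with $j\geq0$;
\item[(ii)] the lowest exponent with a negative coefficient, if there is one, is divisible by $r$.
\end{itemize}
Recall also that $w_{i+1}-w_i\in\{\kappa,\kappa+1\}$, where $\kappa=1+\lfloor n/(r-1)\rfloor\geq2$.

\emph{Case 2: $p=4$ or $5$.} By (ii) we have $r=7$, and so $\kappa\geq3$. By (i), both $6$ and $8$ are among the $w_i$ if $p=4$, and both $4$ and $6$ are if $p=5$. This is impossible, since the $w_i$ differ by at least $\kappa$.

\emph{Case 3: $p\geq6$.} By (ii) we have $r=5$, and so $\kappa\geq4$. By (i) we have $w_1=4$. Thus $\kappa=4$, $n=15$ and $u=3$. Then the cycles of $\Gamma$ are three loops of weight $5$. So $z^5$ has coefficient $-2$ in $h$, contradicting \eqref{eq:exp}.

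\emph{Case 4: $p=3$.} Suppose first that $r=3$. If $n\geq16$, then $\kappa\geq9$, and by (i) the term $z^8$ cannot occur. So $n=15$, which is in the table.

Now let $r\geq4$. Then $w_1=3$, so $\kappa\leq3$. Hence $15\leq n<3(r-1)$ and $r\geq7$, and (i) gives $w_2=6$.

If $r=8$, then $\kappa=3$. The first arrow of the path has weight $\kappa$, so $u<3$. Thus $n=14+u\in\{15,16\}$, and both pairs are in the table.

If $r\neq8$, then (i) gives $w_3=8$, so $\kappa=2$. Now $15\leq n=r-1+u<2(r-1)$, which implies $r\geq9$. The arrow $3\to6$ has weight $\kappa+1$, so $5<u$. The arrow $6\to8$ has weight $\kappa$, so $8>u$. Therefore $n=r+5$ or $n=r+6$, and these pairs are in the table.
\end{proof}

\begin{remark}
The restriction on $r$ in the numerical criterion is needed. The algebra $N_{12}(11)$ is of Dynkin type $\mathbb D_{12}$, and it shares its Coxeter polynomial $(1+\lambda)(1+\lambda^{11})$ with $\fu{2,4,6}$.
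\end{remark}

\begin{theorem}\label{thm:B}
Let $\X$ be a weighted projective curve of negative Euler characteristic. The graded singularity category of the associated Fuchsian singularity is equivalent to the bounded derived category of a Nakayama algebra if and only if $\X$ has genus zero and weight type $(2,p,q)$.

For $3\leq p\leq q$, one such algebra is $N_{q+5}(q)$ if $p=3$, and $A(p,q)$ if $p\geq4$.
\end{theorem}

\begin{proof}
The algebras named have the required types by Proposition \ref{prop:LMR} and Corollary \ref{cor:Apq}.

Conversely, let $A$ be a Nakayama algebra of Fuchsian type, which we may take to be basic. By Section \ref{sec:fuchs}, $\X$ has genus zero, and $A$ is derived equivalent to $\Lambda=C[P]$. In particular $A$ is connected, and $\mathrm{HH}^1(A)\cong\mathrm{HH}^1(\Lambda)$ by \cite{Ric}.

We claim that $\mathrm{HH}^1(\Lambda)=0$. The quiver of $\Lambda$ consists of the $\ell\geq3$ arms of $C$, each of length at least two, and one arrow to the extension vertex. No arrow is parallel to another path. So a derivation that kills the vertices multiplies each arrow by a scalar, and therefore multiplies the path along each arm by a scalar. These $\ell$ paths are pairwise independent vectors in a two-dimensional space. Hence the $\ell$ scalars agree, and the derivation is inner.

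Suppose that $A$ is cyclic. Its relations are monomial, so there is a derivation that fixes one arrow and kills the other arrows and the vertices. An inner derivation that kills the vertices acts on the arrows, modulo the square of the radical, by scalars whose sum around the cycle is zero. Our derivation has sum one, so $\mathrm{HH}^1(A)\neq0$. This contradiction shows that $A$ is linear.

If all minimal relations of $A$ had length two, then $A$ would be derived equivalent to $k\A_n$ by \cite{AH}, and would not be of Fuchsian type. So Corollary \ref{cor:weights} applies, and the weight type is $(2,p,q)$.
\end{proof}

\begin{theorem}\label{thm:C}
Assertion {\rm(F2)} is true. Assertion {\rm(F1)} is false: the category $\fu{2,3,10}$ contains an exceptional object $E$ with $E^\perp\simeq D^b(N_{14}(7))$, and this connected category is neither Fuchsian nor piecewise hereditary.
\end{theorem}

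\begin{proof}
By Theorem \ref{thm:A}, for each $r\geq3$ the values of $n$ for which $N_n(r)$ is of Fuchsian type form an interval. The algebras just before these intervals are $N_{11}(3)$, $N_{10}(4)$, $N_{10}(5)$, $N_{11}(6)$ and $N_{r+4}(r)$ for $r\geq7$. They are piecewise hereditary by Proposition \ref{prop:HS}. This proves (F2).

By \eqref{eq:n3} and \eqref{eq:rel},
\[
\fu{2,3,10}\sim\delta_2^7X_0\equiv\delta_2^6X_1\delta_2\equiv\delta_2^6X_1X_0X_1 .
\]
Let $E$ be the exceptional object belonging to the last letter. By translation and \eqref{eq:2t2},
\[
E^\perp\sim\delta_2^6X_1X_0\sim\delta_2^6X_0X_2\sim N_{14}(7).
\]
The algebra $N_{14}(7)$ is not of Fuchsian type by Theorem \ref{thm:A}, and it is not piecewise hereditary by Proposition \ref{prop:HS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} I. Assem and D. Happel, \emph{Generalized tilted algebras of type $A_n$}, Comm. Algebra 9 (1981), 2101--2125.

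\bibitem{BL} M. Barot and H. Lenzing, \emph{One-point extensions and derived equivalence}, J. Algebra 264 (2003), 1--5.

\bibitem{BKL} J. Birman, K. H. Ko and S. J. Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. 139 (1998), 322--353.

\bibitem{BK} A. Bondal and M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990), 519--541.

\bibitem{DLR} Q. Dong, Y. Lin and S. Ruan, \emph{Derived equivalences between one-branch extensions of ``rectangles''}, arXiv:2203.15735.

\bibitem{FOS} D. Fosse, S. Oppermann and T. Stai, \emph{Non-piecewise hereditary Nakayama algebras}, arXiv:2310.08346.

\bibitem{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem{Hap} D. Happel, \emph{The Coxeter polynomial for a one point extension algebra}, J. Algebra 321 (2009), 2028--2041.

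\bibitem{HS} D. Happel and U. Seidel, \emph{Piecewise hereditary Nakayama algebras}, Algebr. Represent. Theory 13 (2010), 693--704.

\bibitem{HM} L. Hille and J. M\"uller, \emph{On tensor products of path algebras of type $A$}, Linear Algebra Appl. 448 (2014), 222--244.

\bibitem{HW} D. Hughes and J. Waschb\"usch, \emph{Trivial extensions of tilted algebras}, Proc. London Math. Soc. 46 (1983), 347--364.

\bibitem{Lad} S. Ladkani, \emph{On derived equivalences of lines, rectangles and triangles}, J. London Math. Soc. 87 (2013), 157--176.

\bibitem{Len} H. Lenzing, \emph{The algebraic theory of fuchsian singularities}, arXiv:1909.10362.

\bibitem{LMR} H. Lenzing, H. Meltzer and S. Ruan, \emph{Nakayama algebras and Fuchsian singularities}, arXiv:2112.15587.

\bibitem{LP} H. Lenzing and J. A. de la Pe\~na, \emph{Extended canonical algebras and Fuchsian singularities}, Math. Z. 268 (2011), 143--167.

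\bibitem{Orlov} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem{Ric} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991), 37--48.

\bibitem{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Ueda} T. Ueda, \emph{On derived equivalences of Nakayama algebras}, arXiv:2302.02880.

\bibitem{Wid} H. Widom, \emph{On the eigenvalues of certain Hermitian operators}, Trans. Amer. Math. Soc. 88 (1958), 491--522.

\end{thebibliography}

\end{document}
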